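\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tri}{\triangle}

\title{Texture-free correlation between CP violation\\
in neutrino oscillations and baryogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the correlation between low and high energy CP violation in
the seesaw model with no hypothesis on the Dirac mass matrix. For three
heavy neutrinos we prove that their masses and partial widths, the
oscillation parameters and the lightest mass generically fix the model
uniquely. Each leptogenesis asymmetry is then the Jarlskog invariant
times a universal function of CP-even observables, and no Majorana phase
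is needed as input. Conversely, for any number $n\ge2$ of heavy
neutrinos, their masses, partial widths and decay asymmetries generically
fix all the phases of the MNS matrix. The first result fails without the
absolute mass scale, and it fails for $n\ge4$. Both fail if the electron
and muon channels are not separated.
\end{abstract}

\section{Introduction}

In an earlier paper [1], Endoh, Morozumi and Purwanto wrote the Dirac
mass matrix as $m_D=UY_\tri$, with $U$ unitary and $Y_\tri$ triangular.
They set $U=1$ and took the diagonal elements $y_i$ of $Y_\tri$ from the
up type quark masses. The nine low energy parameters, including two
Majorana phases, then gave the heavy masses and the lepton number
asymmetries. Related constructions are found in [2] and, with a modern
treatment of flavour, in [3]. For a general $m_D$, leptogenesis can work
whatever the low energy phases are [4], and the usual conclusion is that a
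link between the two kinds of CP violation requires an ansatz [5].

Two lines of work go beyond an ansatz. Xing [6] expressed the Jarlskog
invariant $J$ and the decay asymmetries through the same six seesaw
phases. To turn such expressions into a relation between observables, one
must eliminate the phases, and it matters whether this can be done in only
one way. The other line uses the decay rates of the heavy neutrinos as
input. It was developed for two heavy neutrinos in [7]. The work closest
to ours is that of Drewes, Georis, Klari\'c and Wendels [8] on three heavy
neutrinos. In a semi-analytic proof of principle, based on an expansion at
large mixing and on benchmark fits, they found that these rates and the
light neutrino data can be sufficient to fix all eighteen parameters.

In this paper we treat the whole parameter space and both directions of
the correlation. Theorem 1 takes the inputs proposed in [8] and proves that,
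outside an algebraic set of measure zero, they leave no ambiguity, not even
a discrete one. This yields a factorization of every CP-odd invariant
through $J$, and it gives the two outputs of [1] for generic $U$. Theorem 2
is a converse, valid for any number $n\ge2$ of heavy neutrinos. Theorems 3
and 4 show where the correlation ends. The main tool, a linear relation
shared by any two points with the same data, is borrowed from the theory of
globally rigid frameworks [9].

\section{Seesaw Model and Its Observables}

We consider $n$ heavy neutrinos $N_i$ with distinct masses. We use the
basis in which the charged lepton masses and $M=\diag(M_1,\dots,M_n)$ are
diagonal and positive, and label the flavours $e,\mu,\tau$ by
$\alpha=1,2,3$. In the decoupling limit the MNS matrix $K$ is given by
\begin{equation}
X=m_DM^{-1/2},\qquad m=XX^T=-K\diag(m_1,m_2,m_3)K^T .
\end{equation}
The matrices $X$ and $\Omega X\sigma$ describe the same physics if
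$\Omega$ is a diagonal matrix of phases and $\sigma$ is a diagonal matrix
of signs. We call them \emph{equivalent}. CP acts by $X\to\bar X$.

The light masses, the mixing angles and the Dirac phase $\delta$ fix the
matrix $h=mm^\dagger=K\diag(m_k^2)K^\dagger$ up to
$h\to\Omega h\Omega^{-1}$. The Majorana phases drop out of $h$. We write
\begin{equation}
h_{12}h_{23}h_{31}=R+iI,\qquad
I=J\,\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32},
\end{equation}
where the second equality is Jarlskog's identity (see [6]).

Let $\Gamma_{i\alpha}$ be the tree level width of $N_i$ into leptons and
antileptons of flavour $\alpha$. With $v=174$ GeV, the flavoured washout
masses are
\begin{equation}
a_{\alpha i}=|X_{\alpha i}|^2=8\pi v^2\,\Gamma_{i\alpha}/M_i^2 .
\end{equation}
For $n=3$ we collect sixteen CP-even quantities,
\begin{equation}
{\cal D}=\bigl(a_{\alpha i};\ h_{11},h_{22},h_{33};\
|h_{12}|^2,|h_{23}|^2,|h_{31}|^2;\ R\bigr).
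\end{equation}

For the decay asymmetries put $Y=m_D/v$, $H=Y^\dagger Y$ and
\begin{equation}
z^\alpha_{ij}=\bar Y_{\alpha i}Y_{\alpha j},\qquad
P^\alpha_{ij}=\Im(z^\alpha_{ij}H_{ij}),\qquad
Q^\alpha_{ij}=\Im(z^\alpha_{ij}H_{ji}).
\end{equation}
Both $P$ and $Q$ are antisymmetric in $i,j$. The one-loop asymmetries are [10]
\begin{align}
&\epsilon_{i\alpha}=\frac{E_{i\alpha}}{8\pi H_{ii}},\qquad
E_{i\alpha}=\sum_{j\ne i}\bigl(f_{ij}P^\alpha_{ij}+g_{ij}Q^\alpha_{ij}\bigr),
\label{eps}\\
&f_{ij}=\sqrt x\left[\frac{2-x}{1-x}-(1+x)\ln\frac{1+x}{x}\right],\qquad
g_{ij}=\frac1{1-x},\qquad x=\frac{M_j^2}{M_i^2}.\nonumber
\end{align}
Our statements about masses, widths and asymmetries refer to these leading
order formulas. No hierarchy is assumed in $M$ or in $m_D$.

\section{Correlation between Low and High Energy Phases}

Let $\Phi$ be a rational map, regular on a Zariski open subset of
$\mathbb C^N$. A \emph{stress} at a point $p$ is a linear relation among
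the differentials of the components of $\Phi$ at $p$. The following
observation is the basis of [9].

\begin{lemma}
There is a nonempty Zariski open set ${\cal O}$ such that $p\in{\cal O}$
and $\Phi(p')=\Phi(p)$ imply
$\operatorname{im}d\Phi(p')\subset\operatorname{im}d\Phi(p)$. Thus every
stress at $p$ is a stress at $p'$. If $\Phi$ has algebraic coefficients,
${\cal O}$ contains all points whose coordinates are algebraically
independent over $\mathbb Q$.
\end{lemma}

\begin{proof}
Let ${\cal V}$ be the Zariski closure of the image. Let ${\cal O}$ consist
of the $p$ for which $\Phi(p)$ is a smooth point of ${\cal V}$ and
$d\Phi(p)$ has rank $\dim{\cal V}$. This set is nonempty, open, and defined
over the same field as $\Phi$. The image of $d\Phi(p)$ is the whole tangent
space of ${\cal V}$ at $\Phi(p)$, and the image of $d\Phi(p')$ lies in that
space.
\end{proof}

\subsection{From oscillations to leptogenesis}

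\begin{theorem}
Let $n=3$.

(a) For $X$ outside a proper real algebraic subset, every $X'$ with the
same $a_{\alpha i}$, light masses, mixing angles and $\delta$ is equivalent
to $X$.

(b) Consider a polynomial in $X,\bar X$ that is invariant under
equivalence. If it is CP-even, it is a rational function of ${\cal D}$. If
it is CP-odd, it is $I$ times a rational function of ${\cal D}$. In
particular, there are rational functions $A^\alpha_{ij},B^\alpha_{ij}$,
independent of $M$, such that
\begin{equation}
\epsilon_{i\alpha}=
\frac{J\,\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}}{8\pi v^2}
\sum_{j\ne i}M_j\bigl[f_{ij}A^\alpha_{ij}({\cal D})
+g_{ij}B^\alpha_{ij}({\cal D})\bigr].
\label{bridge}
\end{equation}
\end{theorem}

The proof passes to complex variables, where the number of solutions is
constant on a dense open set, and examines them near a diagonal $X$. The
difficulty is that a second solution could be far away, or could escape to
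infinity in this limit. The shared stress excludes both possibilities.

\begin{proof}
\emph{Step 1. Complex variables.}
Replace $\bar X$ by an independent matrix $\tilde X$. For $Z=(X,\tilde X)$
define
\[
m=XX^T,\quad \tilde m=\tilde X\tilde X^T,\quad h=m\tilde m,\quad
a=X\circ\tilde X,\quad \Phi(Z)=(a,h),
\]
where $\circ$ is the entrywise product. Equivalence now means
$Z\to(\Omega X\sigma,\Omega^{-1}\tilde X\sigma)$ with
$\Omega=\diag(\omega_k)$ complex and invertible. It fixes $a$ and sends $h$
to $\Omega h\Omega^{-1}$. A stress is a pair of matrices $(T,\lambda)$ with
$\operatorname{tr}(T\,dh)=\sum\lambda_{\alpha i}\,da_{\alpha i}$. Varying
$\tilde X$ and $X$, we can write this as
\begin{equation}
S\tilde X=\lambda\circ X,\quad \tilde SX=\lambda\circ\tilde X,\qquad
S=Tm+mT^T,\quad \tilde S=\tilde mT+T^T\tilde m .
\label{stress}
\end{equation}
Under equivalence $T\to\Omega T\Omega^{-1}$ and $\lambda$ is unchanged.

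Call $Z$ \emph{ambiguous} if $\Phi(Z')=\Phi(Z)$ for some inequivalent $Z'$.
By Chevalley's theorem the ambiguous points form a constructible set. It
therefore either lies in a proper algebraic subset or contains a dense open
set. We assume the latter and derive a contradiction.

Every $Z$ with nonzero diagonal entries is equivalent to one of the normal
form
\begin{equation}
X=D+\eta F,\qquad \tilde X=D+\eta\tilde F,\qquad D=\diag(d_k),
\label{normal}
\end{equation}
where $F,\tilde F$ have zero diagonal and $\eta>0$ can be chosen freely.
Both ${\cal O}$ and the ambiguous set are invariant under equivalence.
Hence there is a sequence of ambiguous points $Z\in{\cal O}$ of the form
(\ref{normal}), with $\eta\to0$ and with $(D,F,\tilde F)$ tending to any
base point we choose. Let $Z'$ be their inequivalent partners. All limits
below are taken along this sequence or a subsequence.

\medskip
\emph{Step 2. The base point and its stress.}
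Put $\mu_k=d_k^2$. The pair $(k,l)$ will always be one of
$(1,2),(2,3),(3,1)$. For each such pair set
\[
u=d_lF_{kl},\quad w=d_kF_{lk},\quad b=b_{kl}=b_{lk}=u+w,\quad
\Delta=\mu_l^2-\mu_k^2,\quad r=\mu_l/\mu_k,
\]
and define $\tilde u,\tilde w,\tilde b$ from $\tilde F$ in the same way.
Then $m_{kl}=\eta b+O(\eta^2)$. The thirteen invariants
\begin{equation}
\Psi=\left(\frac{a_{ij}}{\eta^2}\ (i\ne j);\quad
\beta_k=\frac{h_{kk}-a_{kk}^2}{\eta^2};\quad
\frac{h_{kl}h_{lk}}{\eta^2};\quad
\frac{h_{12}h_{23}h_{31}}{\eta^3}\right)
\end{equation}
are polynomials in $\eta,D,F,\tilde F$. A hat will denote the limit of an
off-diagonal entry divided by $\eta$. At $\eta=0$,
\begin{align}
&\hat h_{kl}=\mu_lb+\mu_k\tilde b,\qquad
\hat h_{lk}=\mu_kb+\mu_l\tilde b,\label{hhat}\\
&\beta_k=\sum_{j\ne k}\bigl[\mu_k(F_{kj}^2+\tilde F_{kj}^2)
+b_{kj}\tilde b_{kj}\bigr].\nonumber
\end{align}

We look for linear relations among the differentials of $\Psi$ with respect
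to the twelve variables $F,\tilde F$. At $\eta=0$ such a relation reads
\[
\sum_kT_k\,d\beta_k+\sum_{i\ne j}\bigl[\hat T_{ji}\,d\hat h_{ij}
-\lambda_{ij}\,d(F_{ij}\tilde F_{ij})\bigr]=0 .
\]
The six numbers $\hat T_{ij}$ come from the coefficients of the last four
components of $\Psi$. If all $\hat h_{ij}\ne0$, these four coefficients
correspond one to one to the $\hat T$ for which
\[
\chi_{kl}=\hat T_{kl}\hat h_{lk}-\hat T_{lk}\hat h_{kl}
\]
takes the same value on the three pairs. For each pair the relation gives
\begin{equation}
\begin{aligned}
\lambda_{kl}u-2T_k\mu_k\tilde u&=\mu_ls,&\qquad
\lambda_{kl}\tilde u-2T_k\mu_ku&=\mu_l\tilde s,\\
\lambda_{lk}w-2T_l\mu_l\tilde w&=\mu_ks,&
\lambda_{lk}\tilde w-2T_l\mu_lw&=\mu_k\tilde s,
\end{aligned}
\label{lin}
\end{equation}
where
\begin{equation}
\begin{aligned}
s&=(T_k+T_l)b+\mu_l\hat T_{kl}+\mu_k\hat T_{lk},\\
\tilde s&=(T_k+T_l)\tilde b+\mu_k\hat T_{kl}+\mu_l\hat T_{lk}.
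\end{aligned}
\label{sdef}
\end{equation}
Eqs.~(\ref{lin}) are also the terms of order $\eta$ in the off-diagonal
entries of (\ref{stress}).

We choose the complex base point
\begin{equation}
(\mu_1,\mu_2,\mu_3)=(1,2,4),\quad
(u,\tilde u,w,\tilde w)=\xi\,(\sqrt2,1,0,-1),\quad
\xi^2=\frac{\Delta}{r+r^{-1}-\sqrt2}.
\end{equation}
Here $b=\sqrt2\,\xi$ and $\tilde b=0$, so all $\hat h_{ij}\neq0$. With
$q_k=\mu_k^2T_k$, Eqs.~(\ref{lin}) give
\[
s=\frac{2\xi q_l}{\mu_k\mu_l},\qquad
\tilde s=\frac{\sqrt2\,\xi\,(q_l-q_k)}{\mu_k\mu_l},
\]
and they fix $\lambda_{kl}$ and $\lambda_{lk}$. Eqs.~(\ref{sdef}) then fix
$\hat T_{kl}$ and $\hat T_{lk}$, and we find
\[
\chi_{kl}=-\frac{2\xi^2}{\Delta}
\bigl[(r-r^{-1})q_k+(r+3r^{-1}-2\sqrt2)q_l\bigr].
\]
For $r=2,2,\frac14$ the three linear forms in brackets have determinant
\[
-\tfrac{135}{16}+\bigl(\tfrac72-2\sqrt2\bigr)^2
\bigl(\tfrac{49}4-2\sqrt2\bigr)=\tfrac{2365}8-212\sqrt2\ne0 .
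\]
So $\chi_{12}=\chi_{23}=\chi_{31}$ has a one-dimensional space of
solutions. It is spanned by $q=(1,1,1)$, for which each $\chi_{kl}=-4$.
Thus $\Psi$ has rank twelve in $(F,\tilde F)$ at the base point, and its
only relation is
\begin{equation}
T_k=\frac1{\mu_k^2},\quad \lambda_{kl}=\frac{2\sqrt2}{\mu_k},\quad
\lambda_{lk}=0,\quad \hat T_{kl}=-\frac{\gamma\mu_lb}{\Delta},\quad
\hat T_{lk}=\frac{\gamma\mu_kb}{\Delta},
\label{base}
\end{equation}
where $\gamma=\mu_k^{-2}+\mu_l^{-2}-\sqrt2/(\mu_k\mu_l)>0$.

At nearby points the rank is still twelve. The relation is therefore unique
up to scale, and it can be normalized to converge to (\ref{base}). Multiply
it by $\eta^2$, and add multiples of $da_{kk}$ to cancel the derivatives
with respect to $D$. Since $\Psi$ and $a$ are invariant, the result also
vanishes in the three directions generated by $\Omega$. We obtain a stress
$(T,\lambda)$ at $Z$ in which $T_{kk}$, $T_{ij}/\eta$ and $\lambda_{ij}$
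$(i\ne j)$ tend to the values (\ref{base}). By the Lemma, $Z'$ satisfies
(\ref{stress}) with the same $T$ and $\lambda$.

\medskip
\emph{Step 3. The complex Majorana phases of $Z'$ stay bounded.}
Multiply the first equation in (\ref{stress}) by $\tilde X^T$ on the right
and take the diagonal:
\begin{equation}
(mT^T\tilde m)_{\alpha\alpha}
=\sum_i\lambda_{\alpha i}a_{\alpha i}-(Th)_{\alpha\alpha}.
\label{row}
\end{equation}
The right side is the same for $Z$ and $Z'$.

Write $h=V\Lambda V^{-1}$ with $\Lambda$ diagonal, $V_{ii}=1$ and $V\to1$.
Then $\Lambda_i\to\mu_i^2$ and
$\hat V_{ij}=\hat h_{ij}/(\mu_j^2-\mu_i^2)\ne0$. From $h=m'\tilde m'$ we get
$hm'=m'h^T$. Since the $\Lambda_i$ are distinct and nonzero, this implies
\[
m'=V\nu'V^T,\qquad \tilde m'=(V^T)^{-1}\nu'^{-1}\Lambda V^{-1},
\]
with $\nu'$ diagonal and invertible. The same holds for $Z$, with
$\nu_i\to\mu_i$. Put $t=V^{-1}TV$. Then
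$\hat t_{ij}=\hat T_{ij}+(T_i-T_j)\hat V_{ij}$, that is,
\[
\hat t_{kl}=\frac{\sqrt2\,b\,(\mu_l-\sqrt2\mu_k)}{\mu_k\mu_l\Delta}\ne0,\qquad
\hat t_{lk}=\frac{\sqrt2\,b\,(\sqrt2\mu_l-\mu_k)}{\mu_k\mu_l\Delta}\ne0 .
\]
The left side of (\ref{row}) equals
$\sum_{i,j}V_{\alpha i}(V^{-1})_{j\alpha}t_{ji}\Lambda_j\nu_i/\nu_j$.
Subtract its values for $Z'$ and $Z$, so that the terms $i=j$ cancel, and
divide by $\eta^2$. For each $\alpha$ we get
\begin{equation}
\sum_{i\ne j}\bigl[(\delta_{\alpha j}-\delta_{\alpha i})C_{ij}+o(1)\bigr]
\left(\frac{\nu'_i}{\nu'_j}-\frac{\nu_i}{\nu_j}\right)=0,\qquad
C_{ij}=\hat V_{ji}\hat t_{ji}\mu_j^2\ne0 .
\label{ratio}
\end{equation}

Suppose that $\max|\nu'|/\min|\nu'|\to\infty$. We may assume
$\nu'_i/\max|\nu'|\to p_i$ and $\min|\nu'|/\nu'_j\to p'_j$. The vectors $p$
and $p'$ are nonzero, and their supports are disjoint. Dividing
(\ref{ratio}) by the largest ratio gives
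\[
\sum_{i\ne j}(\delta_{\alpha j}-\delta_{\alpha i})C_{ij}p_ip'_j=0 .
\]
There are only three indices, so one of the two supports has a single
element. If we take $\alpha$ in the other support, exactly one term
survives, and it is nonzero. This is impossible.

The ratios $\nu'_i/\nu'_j$ are therefore bounded. Acting on $Z'$ with a
scalar $\Omega$, which changes neither $\Phi$ nor the stress, we make $\nu'$
and $\nu'^{-1}$ bounded.

\medskip
\emph{Step 4. $Z'$ is nearly diagonal.}
The matrices $m',\tilde m',S',\tilde S'$ are now bounded, and their
off-diagonal entries are $O(\eta)$. Let $\|Z'\|$ be the largest modulus of
an entry of $Z'$. For $i\ne j$, Eq.~(\ref{stress}) gives
\[
\lambda_{ij}X'_{ij}-S'_{ii}\tilde X'_{ij}=O(\eta\|Z'\|),\qquad
\lambda_{ij}\tilde X'_{ij}-\tilde S'_{ii}X'_{ij}=O(\eta\|Z'\|).
\]
We have $S'_{ii}\tilde S'_{ii}\to4/\mu_i^2$, so by (\ref{base}) the
determinant of this system tends to $\pm4/\mu_i^2$. Hence the off-diagonal
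entries of $Z'$ are $O(\eta\|Z'\|)$. Next,
$(X'_{ii})^2=m'_{ii}+O(\eta^2\|Z'\|^2)$, and likewise for $\tilde X'_{ii}$.
It follows that $\|Z'\|^2=O(1)+O(\eta^2\|Z'\|^2)$, so $Z'$ is bounded.

Since $X'_{ii}\tilde X'_{ii}=d_i^2$, the matrix
$\Omega=\diag(d_i/X'_{ii})$ and its inverse are bounded. It takes $Z'$ to a
point $Z''$ of the form (\ref{normal}), with the same $D$ and $\eta$ and
with bounded $F'',\tilde F''$. We may assume that $\Omega$, $F''$ and
$\tilde F''$ converge.

\medskip
\emph{Step 5. $Z''$ coincides with $Z$.}
The limit of $(F'',\tilde F'')$ obeys (\ref{hhat})--(\ref{sdef}), with $T_k$
and $\lambda$ as in (\ref{base}), and with $\hat T_{ij}$ and $\hat h_{ij}$
both multiplied by $\omega_i/\omega_j$. For these $T_k$ and $\lambda$, the
general solution of (\ref{lin}) is
\begin{equation}
(u,\tilde u,w,\tilde w)=\tfrac12\mu_k\mu_l\,
\bigl(\sqrt2s+\tilde s,\ s+\sqrt2\tilde s,\ -\tilde s,\ -s\bigr).
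\label{solve}
\end{equation}
Thus $(s,\tilde s)=\sqrt2\,(b,\tilde b)/(\mu_k\mu_l)$. Inserting this into
(\ref{sdef}) and using (\ref{hhat}), we obtain
\[
\Delta\,\hat T_{kl}+\gamma\,\hat h_{kl}=2\gamma\mu_k\tilde b .
\]
The left side vanishes for $Z$, and for $Z''$ it is only multiplied by
$\omega_k/\omega_l$. Hence $\tilde b''=0$. Eq.~(\ref{hhat}) now gives
\[
b''=(\omega_k/\omega_l)\,b=(\omega_l/\omega_k)\,b,
\]
so $\omega_k/\omega_l=\pm1$ in the limit. Conjugation of $Z''$ by a diagonal
sign matrix is an equivalence that preserves the normal form. We use it to
make all three ratios $+1$. Then $b''=b$, and by (\ref{solve})
$(F'',\tilde F'')$ tends to the base point.

Because $\Psi$ has rank twelve there, the inverse function theorem shows
that it is injective in $(F,\tilde F)$ on a fixed neighbourhood, for all
$(\eta,D)$ close to their limits. It takes equal values at $Z$ and $Z''$.
Thus $Z''=Z$ far enough along the sequence, contrary to the choice of $Z'$.

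\medskip
\emph{Step 6. Return to physical variables.}
The ambiguous points lie in a proper algebraic subset. We enlarge it by the
points where an entry of $a$ or $h$ vanishes. A nonzero polynomial in $Z$
cannot vanish identically on $\tilde X=\bar X$, so the physical points of
this subset form a proper real algebraic set. Outside it, the data in (a)
give $X'=\Omega X\sigma$, and equality of the moduli forces $|\omega_k|=1$.
This proves (a).

When its entries are nonzero, $h$ is fixed up to $\Omega$ by $h_{kk}$,
$h_{kl}h_{lk}$ and $h_{12}h_{23}h_{31}$. An invariant polynomial is
therefore constant on the generic complex fibres of
$Z\mapsto({\cal D},I)$. Its graph over the image of this map projects
generically one to one, hence birationally. So it is a rational function of
$({\cal D},I)$. Since $I^2=|h_{12}h_{23}h_{31}|^2-R^2$, this function has
the form $G_0({\cal D})+I\,G_1({\cal D})$. CP fixes ${\cal D}$ and reverses
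$I$, so only the first term occurs for an even invariant and only the second
for an odd one. Finally, $v^4P^\alpha_{ij}/(M_iM_j)$ and
$v^4Q^\alpha_{ij}/(M_iM_j)$ are odd invariants of $X$, and
$v^2H_{ii}=M_i\sum_\alpha a_{\alpha i}$. This gives (\ref{bridge}).
\end{proof}

Generically, then, ${\cal D}$ fixes $X$ up to equivalence and complex
conjugation. The sign of $J$ is the only CP-odd input, and the relative
sign of $J$ and each $\epsilon_{i\alpha}$ is decided by CP-even data. The
exceptional set is not empty. It contains every CP violating model with
$J=0$, because $X$ and $\bar X$ then have the same data. This reconciles
(\ref{bridge}) with the examples of [4], where the coefficient of $J$ must
be singular if $J=0$ and $\epsilon_{i\alpha}\neq0$.

As in [1], the heavy masses can be traded for the diagonal elements $y_i$
in $m_D=UY_\tri$. Let $G=X^\dagger X$ and
$G_*=G_{22}G_{33}-|G_{23}|^2$. Since $Y_\tri$ is lower triangular, the lower
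right principal minors of $G=M^{-1/2}Y_\tri^\dagger Y_\tri M^{-1/2}$ give
\begin{equation}
M_1=\frac{G_*}{m_1m_2m_3}\,y_1^2,\qquad
M_2=\frac{G_{33}}{G_*}\,y_2^2,\qquad
M_3=\frac{1}{G_{33}}\,y_3^2 .
\label{masses}
\end{equation}
By Theorem 1, $G_{33}$ and $G_*$ are rational functions of ${\cal D}$.
Eqs.~(\ref{bridge}) and (\ref{masses}) thus extend both outputs of [1] to
generic $U$. The washout masses replace the hypothesis $U=1$ and the two
Majorana phases.

\subsection{From leptogenesis to oscillations}

\begin{theorem}
Let $n\ge2$. For Lebesgue almost every $(Y,M)$, every $Y'$ that has the same
$\Gamma_{i\alpha}$ and $\epsilon_{i\alpha}$ at the same $M$ is equivalent to
$Y$. The heavy neutrino decays therefore determine the light masses, the
mixing angles, $\delta$ and the Majorana phases.
\end{theorem}

The proof uses the transcendence of the loop function, which lets us vary
its logarithms independently of the masses.

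\begin{proof}
Write $Y_{\alpha i}=\rho_{\alpha i}\zeta_{\alpha i}$ with
$\rho_{\alpha i}>0$ and $\zeta_{\alpha i}=e^{i\phi_{\alpha i}}$. Rephase the
rows so that $\zeta_{\alpha1}=1$. Do the same for $Y'$, which has the same
$\rho$ and the same $E_{i\alpha}$. In a fixed unit of mass put
$\ell_j=\ln M_j^2$ and $\ell_{ij}=\ell_{ji}=\ln(M_i^2+M_j^2)$. Then
\[
f_{ij}=e_{ij}-c_{ij}(\ell_{ij}-\ell_j),
\]
where $e_{ij}$ and $c_{ij}=\sqrt x\,(1+x)$ are rational functions of $M$.

The functions $M_i,\ell_i,\ell_{ij}$ are algebraically independent. Indeed,
analytic continuation around the hyperplane $M_j=0$, or around
$M_i=\sqrt{-1}\,M_j$, shifts just one logarithm by a nonzero constant. A
polynomial relation would then hold on a whole lattice of values of the
logarithms, and so would be trivial. There are countably many polynomials
over $\mathbb Q$, and a nonzero analytic function vanishes only on a null
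set. Hence for almost every $(Y,M)$ the numbers $\rho$,
$\zeta_{\alpha i}$ $(i\ge2)$, $M$ and $\ell$ are algebraically independent
over $\mathbb Q$. We fix such a point.

\medskip
\emph{Step 1. $P'=P$.}
Apply the Lemma to $\Phi(\rho,\zeta,M,\ell)=(\rho,M,\ell,E)$, with the
$\ell$ treated as independent variables. It shows that
\begin{equation}
\frac{\partial E}{\partial\ell_{ij}}(Y')
-\frac{\partial E}{\partial\ell_{ij}}(Y)
=\sum_\alpha(P'^\alpha_{ij}-P^\alpha_{ij})\,{\bf v}_\alpha
\ \in\ \operatorname{im}\frac{\partial E}{\partial\phi}(Y).
\label{image}
\end{equation}
Here ${\bf v}_\alpha$ has the entry $-c_{ij}$ in position $(i\alpha)$, the
entry $c_{ji}$ in position $(j\alpha)$, and zeros elsewhere.

We claim that the $3n-3$ columns of $\partial E/\partial\phi$ and the three
${\bf v}_\alpha$ are linearly independent. It suffices to show that their
determinant is a nonzero rational function. The span of the columns does not
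depend on the rephasing convention, so by relabelling we may take $i=1$. Set
all logarithms to zero except $\ell_1$, and let $\ell_1\to\infty$. Then
\[
E_{1\alpha}/\ell_1\to0,\qquad
E_{k\alpha}/\ell_1\to-c_{k1}P^\alpha_{1k}\quad(k\ge2).
\]
The function $P^\alpha_{1k}$ depends only on the phases in column $k$. At
$\phi=0$,
\begin{equation}
\frac{\partial P^\alpha_{1k}}{\partial\phi_{\beta k}}
=\delta_{\alpha\beta}\,z^\alpha_{1k}H_{1k}+z^\alpha_{1k}z^\beta_{1k},
\label{pos}
\end{equation}
which is a positive definite matrix. In the limit, the rescaled columns of
$\partial E/\partial\phi$ therefore span the subspace $E_{1\alpha}=0$, and
the ${\bf v}_\alpha$ span a complement of it. This proves the claim, and
(\ref{image}) gives $P'=P$.

\medskip
\emph{Step 2. $Q'=Q$.}
Eq.~(\ref{eps}) now reduces to
\begin{equation}
\sum_{j\ne i}\frac{M_i^2}{M_i^2-M_j^2}\,(Q'^\alpha_{ij}-Q^\alpha_{ij})=0 .
\label{poles}
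\end{equation}
By (\ref{pos}), the $6n-3$ numbers $\rho_{\alpha i},P^\alpha_{1k}$ are
algebraically independent. They lie in the field
$\overline{\mathbb Q}(\rho,\zeta')$, which has $6n-3$ generators. Hence
$\zeta'$ is algebraic over
$\overline{\mathbb Q}(\rho,P)\subset\overline{\mathbb Q}(\rho,\zeta)$. The
masses are then algebraically independent over
$\overline{\mathbb Q}(\rho,\zeta,\zeta')$, which contains $Q$ and $Q'$. So
(\ref{poles}) holds identically in $M$. Its terms have different poles, and
we conclude that $Q'=Q$.

\medskip
\emph{Step 3. The phases.}
Fix a pair $(1,k)$ and drop these indices. We have
\[
P^\alpha-Q^\alpha=2\Im H\,\Re z^\alpha,\qquad
P^\alpha+Q^\alpha=2\Re H\,\Im z^\alpha .
\]
Summing over $\alpha$ gives $\Re H'\Im H'=\Re H\Im H\ne0$. With
$\kappa=\Im H/\Im H'$ it follows that $\Re z'^\alpha=\kappa\Re z^\alpha$ and
$\Im z'^\alpha=\kappa^{-1}\Im z^\alpha$. The condition
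$|z'^\alpha|=|z^\alpha|$ becomes
\[
(\kappa^2-1)(\kappa^2-\tan^2\phi_{\alpha k})=0 .
\]
The three values of $\tan^2\phi_{\alpha k}$ are different, so $\kappa=\pm1$.
Thus each column of $Y'$ equals that of $Y$ up to a sign.
\end{proof}

\section{Limits of the Correlation}

We first show that Theorem 1 needs the absolute mass scale, and that three
is the largest number of heavy neutrinos for which it holds.

\begin{theorem}
For almost every $(Y,M)$ there is a second model with the same $M_i$ and
$\Gamma_{i\alpha}$, with a different set of asymmetries
$\epsilon_{i\alpha}$, and with

(a) the same $\Delta m^2_{ij}$, mixing angles and $\delta$, if $n=3$;

(b) the same light mass matrix $m$, if $n\ge4$.
\end{theorem}

\begin{proof}
Consider a real analytic map from a torus of dimension $N$ to
$\mathbb R^k$, where $1\le k\le N$. Almost every point shares its image with
another point. If the generic rank is less than $N$, this follows from the
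constant rank theorem. Otherwise $k=N$, the map is a local diffeomorphism
almost everywhere, and by Sard's theorem almost every point maps to a
regular value. The number of preimages modulo two is the same for all
regular values [11]. It is zero, because the image is bounded.

For (a), fix positive $a_{\alpha i}$. The equivalence classes form a torus of
dimension six. Map it to
\[
\bigl(h_{11}-h_{22},\ h_{22}-h_{33},\ |h_{12}|^2-|h_{23}|^2,\
|h_{23}|^2-|h_{31}|^2,\ R,\ I\bigr).
\]
The three nonnegative numbers $|h_{kl}|^2$ are fixed by their differences
and their product $R^2+I^2$. These six functions therefore fix $h$ up to
rephasing and a multiple of the unit matrix. So they fix all the oscillation
parameters.

For (b), take the torus of all $3n$ phases modulo column signs, and map it
to $m\in\mathbb R^{12}$. If two points with the same $m$ are equivalent, then
$\Omega m\Omega=m$. For generic $m$ this forces $\Omega=\pm1$, so they are
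the same point of the torus.

In both cases the second model is inequivalent to the first. By Theorem 2
its asymmetries are different.
\end{proof}

Next we show that the $e$ and $\mu$ channels must be separated. It is
familiar that leptogenesis in the two-flavour regime involves only the $\tau$
row of $K$ [12], and that fixing the moduli of this row constrains
$\cos\delta$ but not the sign of $\sin\delta$ [13]. These facts extend to an
exact pairing of seesaw models.

\begin{theorem}
Let $n\ge2$, and suppose that all $K_{\tau k}\ne0$. There is a unitary matrix
$W$, acting only on $e$ and $\mu$, such that $m_D\to Wm_D$ sends $J$ to $-J$.
It preserves the light, heavy and Dirac masses, the three mixing angles, and
\[
\Gamma_{i\tau},\quad \Gamma_{ie}+\Gamma_{i\mu},\quad
\epsilon_{i\tau},\quad \epsilon_{ie}+\epsilon_{i\mu}.
\]
Its mixing angle is given by
\begin{equation}
|W_{e\mu}|=\frac{2|J|}{|K_{\tau1}K_{\tau2}K_{\tau3}|}.
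\label{angle}
\end{equation}
\end{theorem}

\begin{proof}
Put $K'_{\alpha k}=\bar K_{\alpha k}K_{\tau k}/\bar K_{\tau k}$ and
$W=K'K^\dagger$. The matrix $K'$ is $\bar K$ with rephased columns. It is
therefore unitary, it has the same moduli as $K$, and it has the opposite $J$.
Its $\tau$ row equals that of $K$, so $W$ acts trivially on $\tau$. The model
$Wm_D$ has MNS matrix $K'$. It has the same $H$ and the same $\tau$ row of
$Y$, which gives the stated invariances.

Let $e_k=K_{ek}\bar K_{\tau k}/|K_{\tau k}|$. Then $W_{ee}=\sum_k\bar e_k^2$
and $\Im(e_j\bar e_k)=\pm J/|K_{\tau j}K_{\tau k}|$ for $j\ne k$. Hence
\[
|W_{e\mu}|^2=1-\Bigl|\sum_ke_k^2\Bigr|^2
=4\sum_{j<k}\bigl[\Im(e_j\bar e_k)\bigr]^2
=\frac{4J^2}{|K_{\tau1}K_{\tau2}K_{\tau3}|^2}.\qedhere
\]
\end{proof}

If the electron and muon Yukawa couplings are neglected, the two Lagrangians
differ by a rotation of lepton doublets, which commutes with $B$ and $L$. They
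then produce the same $B-L$ from a flavour symmetric initial state. This is
the usual approximation when the processes that change $B-L$ end well above
$10^9$ GeV [12]. In that regime the baryon asymmetry cannot select the sign of
$\sin\delta$ in any class of models that leaves the $e$--$\mu$ rotation free.

As an example, take the mixing angles used in [1], namely $s_{12}=0.588$,
$s_{23}=0.680$ and $s_{13}=0.080$, with $\delta=\pi/2$. Then $J=0.0188$ and
$|K_{\tau k}|^2=(0.162,0.304,0.534)$, so Eq.~(\ref{angle}) gives
$|W_{e\mu}|=0.23$. Replacing $U=1$ by this rotation of Cabibbo size leaves the
$y_i$, the heavy masses and the three total asymmetries unchanged, and it
turns $\delta$ into $-\pi/2$.

\section{Conclusions}

We have shown that the correlation between low and high energy CP violation
does not need an ansatz once the heavy masses and partial widths are given.
For three heavy neutrinos, the light masses and oscillation parameters on one
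side and the flavoured decay asymmetries on the other generically determine
each other. All CP-odd invariants then factor through $J$. The direction from
decays to oscillations holds for every $n\ge2$, whereas the opposite direction
fails for $n\ge4$. Without the separation of $e$ from $\mu$, the sign of $J$
is lost.

Theorems 1 and 2 concern exact data at generic points. They do not estimate
the experimental precision required, and a particular texture, being a set of
measure zero, must be examined separately. We have proved that the rational
functions in Eq.~(\ref{bridge}) exist, but we have not obtained them in closed
form.

\end{document}
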